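# Detecting a cosmic string background with LISA without a template for the galactic foreground

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forecasts for the detection of cosmic strings by the Laser Interferometer Space Antenna (LISA) remove the galactic foreground with a template. We show that no template of its spectrum or sky map is needed. It suffices that, at each frequency, the flux-weighted mean of $\sin^2 b$ is at most a small enough number $\epsilon$, where $b$ is galactic latitude. In the long-wavelength limit, such a foreground can imitate an isotropic background if and only if $\epsilon\ge(45-\sqrt{30})/140\approx0.282$. Below this value we give a closed-form filter that rejects all such foregrounds at once. Its detection threshold in amplitude is within 12% of the best attainable by any test when $\epsilon\le0.1$, and within 24% in general. We then include the finite arm length, unknown noise amplitudes, and an unknown compact-binary background that grows at least as fast as $f^{2/3}$. For $\epsilon=0.1$, four years of data give an expected significance of $5\sigma$ at a string tension $G\mu=5\times10^{-16}$.

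## I. Introduction

The gravitational-wave background (GWB) seen by LISA will contain a foreground of galactic binaries, an isotropic background of extragalactic binaries, and possibly a signal from cosmic strings:

$$\Omega_{\rm GW}(f)=\Omega_{\rm gal}(f)+\Omega_{\rm astro}(f)+\Omega_s(G\mu,f).\tag{1}$$

With instrument noise alone, LISA reaches $G\mu\sim10^{-17}$ [1]. Boileau, Jenkins, Sakellariadou, Meyer and Christensen [2] added a four-parameter galactic spectrum and a power law for $\Omega_{\rm astro}$. They found detection limits between $10^{-16}$ and $10^{-15}$, the latter for the loop model $\mathcal M_2$ of Ref. [3], and identified the Galaxy as the main obstacle.

The LISA Cosmology Working Group later reported a reach of $10^{-16}$ to $10^{-17}$ [4]. Dimitriou et al. [5] fix the shape of each foreground and fit amplitudes. They can reconstruct $G\mu\gtrsim1.0\times10^{-16}$ with galactic and stellar black hole binaries. This becomes $7.2\times10^{-15}$ once extragalactic white dwarfs, extreme-mass-ratio inspirals and massive black holes are added.

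The foreground forecasts all assume a functional form for the galactic spectrum. An unmodeled population, or a residual from source subtraction, could therefore be attributed to strings.

The annual modulation of the foreground has long been proposed as a safeguard [6,7,8], as has the $A$–$E$ cross-spectrum [7]. These methods generally use a model of the galactic sky [8,9,10]. Mentasti, Contaldi and Peloso [9] found that an unknown galactic map is only loosely constrained, and treated the separation for a known morphology. There is also a structural obstacle: at low frequency, LISA cannot distinguish the monopole from one quadrupole moment [11].

Here we replace the galactic template by one inequality. Together with the positivity of the intensity, it overcomes the degeneracy of Ref. [11] for the purpose of detection. We find exactly how weak the inequality may be, determine its cost in sensitivity, and apply the result to strings. To our knowledge these results are new. The tools are classical: extremal problems for moments [12] and tests between convex hypotheses [13].

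## II. Model and Estimation

**Data.** We use equal arms $L=2.5\times10^9$ m, set the speed of light to one, and write $x=2\pi fL$. A whole number of years $T_{\rm obs}$ is cut into $M$ equal, short segments, with an integer number (at least nine) per year. Each segment and frequency bin defines a *cell*.

Cells are independent circular complex Gaussians, and all backgrounds are unpolarized. As in Ref. [2], the noise is stationary and the $T$ channel contains only noise.

We scale $(A,E)$ so that an isotropic background contributes $\Omega(f)$ times the identity to the covariance $C$. The noise model of Ref. [2] then contributes

$$\Omega_n=\frac{4\pi^2f^3}{3H_0^2}\,\frac{10}{3R}\left[\frac{2+\cos x}{3}S_s+\frac43(1+\cos x+\cos^2x)S_a\right].\tag{2}$$

Here $S_s=N_{\rm pos}$ and $S_a=N_{\rm acc}(2\pi f)^{-4}[1+(0.4\,{\rm mHz}/f)^2]$. The factor $R(x)$ is the finite-arm correction to the isotropic response, with $R(0)=1$. The nominal values are $N_{\rm pos}=3.6\times10^{-41}\,{\rm Hz}^{-1}$ and $N_{\rm acc}=1.44\times10^{-48}\,{\rm s^{-4}Hz^{-1}}$. We take $H_0=2.2\times10^{-18}\,{\rm s}^{-1}$.

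**Response.** At orbital phase $\phi$, the normal $\mathbf k(\phi)$ to the constellation has ecliptic colatitude $60^\circ$ and azimuth $\phi$. Let $\mathbf m=\mathbf e_\theta+i\mathbf e_\phi$ at that point. We rotate $(A,E)$ by a known angle so that, at long wavelengths, $A+iE\propto m^im^jh_{ij}$. Define

$$d_0=\tfrac12(C_{AA}+C_{EE}),\qquad d_4=\tfrac12(C_{AA}-C_{EE})+i\,{\rm Re}\,C_{AE}.$$

Let $\mathbf m_\perp$ be the part of $\mathbf m$ transverse to a source direction $\mathbf n$. The polarization sums entering $d_0$ and $d_4$ are $2|\mathbf m_\perp|^4-|\mathbf m_\perp\!\cdot\mathbf m_\perp|^2$ and $(\mathbf m_\perp\!\cdot\mathbf m_\perp)^2$. With $c=\mathbf n\cdot\mathbf k$, a unit source therefore gives the standard patterns [7]

$$b_0=\tfrac5{16}(1+6c^2+c^4)=1+\tfrac{10}7P_2(c)+\tfrac1{14}P_4(c),\qquad b_4=\tfrac5{16}(\mathbf n\cdot\mathbf m)^4.\tag{3}$$

At each frequency, a foreground is a positive measure $\mathcal G$ on the sky with total mass $\Omega_{\rm gal}$. It produces $d=\int(b_0,b_4)\,d\mathcal G$. A unit isotropic background produces $\mathbf 1=(1,0)$.

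**Flat foregrounds.** The galactic pole lies $60.19^\circ$ from the ecliptic pole. Once a year, therefore, the plane of LISA almost coincides with the galactic plane. We put $\phi=0$ at that moment and define $s=\mathbf n\cdot\mathbf k(0)$, so that $|s-\sin b|<0.0034$.

We call a foreground *$\epsilon$-flat* if, at each frequency,

$$\int(s^2-\epsilon)\,d\mathcal G\le0.\tag{4}$$

Its spectrum is arbitrary, and its map may change from bin to bin. An isotropic sky has mean $s^2$ equal to $1/3$.

To see what values of $\epsilon$ are reasonable, consider sources at projected distance $\varpi$ from the Sun. Let $r$ be their distance, and let their luminosity-weighted rms height be at most $h$. By Jensen's inequality, their flux-weighted mean of $\sin^2b$ is

$$1-\varpi^2\,\frac{\mathbb E\,r^{-4}}{\mathbb E\,r^{-2}}\le1-\frac{\varpi^2}{\mathbb E\,r^2}\le\frac{h^2}{h^2+\varpi^2}.$$

The mean is thus at most $0.1$ if $h=0.5$ kpc and the unresolved sources have $\varpi\ge1.5$ kpc. This is plausible above 3 mHz, where a binary of chirp mass $0.1M_\odot$ at 1.5 kpc already has a signal-to-noise ratio of about 20.

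**Filters.** A filter is a pair $w=(w_0(\phi),w_4(\phi))$, with $w_0$ real and $w_4$ complex. Writing $\langle\cdot\rangle$ for the annual average, set

$$w\cdot d=\langle w_0d_0+{\rm Re}(\bar w_4d_4)\rangle,\qquad\|w\|^2=w\cdot w.$$

The *beam* of $w$ is $B_w(\mathbf n)=w\cdot(b_0,b_4)$. The patterns and filters below are trigonometric polynomials of degree at most four, so segment averages of their products equal annual averages.

**Lemma 1.** *Let $z$ be the sine of ecliptic latitude. The filters*

$$U=\left(1,\tfrac{37}{315}\right),\quad V=\left(2\cos\phi+2\cos2\phi,\ -\tfrac{10}{63}e^{-i\phi}-\tfrac2{21}e^{-2i\phi}\right),\quad Q=\left(0,\tfrac{256}{45}\right)$$

*satisfy*

$$B_U=1-\tfrac5{28}P_2(z),\qquad B_{U+V}=\tfrac17(2+15s^2),\qquad B_Q=P_4(z).\tag{5}$$

*Proof.* Let $\lambda$ be the azimuth of $\mathbf n$, and put $\chi=\lambda-\phi$ and $r=\sqrt{1-z^2}$. Then

$$\mathbf n\cdot\mathbf m=\tfrac34re^{i\chi}-\tfrac{\sqrt3}2z-\tfrac14re^{-i\chi}.$$

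Expanding the fourth power, the coefficients of $e^{im\chi}$ in $b_4$ for $m=0,1,2$ are

$$\tfrac{45}{256}P_4(z),\qquad-\tfrac{45\sqrt3}{512}\,rz(7z^2-3),\qquad\tfrac{135}{1024}\,r^2(7z^2-1).$$

The first gives $B_Q$. By the addition theorem, the corresponding coefficients in $P_4(c)$ are

$$-\tfrac{37}{128}P_4(z),\qquad-\tfrac{25\sqrt3}{256}\,rz(7z^2-3),\qquad\tfrac{45}{512}\,r^2(7z^2-1).$$

The coefficients in $P_4(c)/14$ are therefore $-37/315$, $5/63$ and $1/21$ times those in $b_4$. Hence the second components of $U$ and $V$ cancel the $P_4$ term of $b_0$.

What remains is $1+\frac{10}7P_2(c)$, which has only harmonics $|m|\le2$. The filter $U$ takes its mean, and $P_2(1/2)=-1/8$. The weight $1+2\cos\phi+2\cos2\phi$ in $U+V$ evaluates it at $\phi=0$, where $c=s$. ∎

**Lemma 2 (finite arms).** *Let $x<\pi/2$, and divide the exact equal-arm patterns by $(\sin x/x)^2$. At every direction and time they differ from Eq. (3) by*

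$$\left(|\Delta b_0|^2+|\Delta b_4|^2\right)^{1/2}\le\delta(x)=0.28\,x^3/\sin x.\tag{6}$$

*In particular, $R\ge(\sin x/x)^2(1-\delta)$.*

*Proof.* An arm along $\mathbf u_a$ has a long-wavelength response $p_a$. This is a real vector in polarization space, of length $[1-(\mathbf n\cdot\mathbf u_a)^2]/2$. Integrating along the round trip, and removing the common phase and the factor $\sin x/x$, multiplies it by

$$\tau=\int_0^1\frac{x\cos[x(1-t)]}{\sin x}\,e^{ix\,\mathbf n\cdot\mathbf r(t)}\,dt.$$

Here $\mathbf r(t)$ runs along the arm and is measured from the centroid in units of $L$.

The weight is a probability density bounded by $x/\sin x$. Also $\int_0^1(\mathbf n\cdot\mathbf r)^2dt=\vartheta/12$, where $\vartheta=1-c^2$. With $\xi=x^3\vartheta/(12\sin x)$, it follows that $|\tau-1|^2\le\xi$ and $|{\rm Re}\,\tau-1|\le\xi/2$.

Write the response matrix of $(A,E)$ as $J+\Delta$, where $J$ is its real long-wavelength value. This matrix is $\sqrt{20/9}$ times an orthogonal projection of the three Michelson differences of arm responses. Put

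$$Y=\sum_a|p_a|^2=\tfrac34\left(1-\vartheta+\tfrac38\vartheta^2\right).$$

In the Frobenius norm,

$$\|J\|^2\le\tfrac{20}3Y,\qquad\|\Delta\|^2\le\tfrac{80}9Y\xi,\qquad\|{\rm Re}\,\Delta\|^2\le\tfrac{20}9Y\xi^2.$$

The real part of the covariance thus changes in norm by at most

$$2\|J\|\,\|{\rm Re}\,\Delta\|+\|\Delta\|^2\le16.6\,Y\xi.$$

The left side of Eq. (6) is this change divided by $\sqrt2$. Since $Y\vartheta\le9/32$ on $[0,1]$, Eq. (6) follows. Averaging over the sky gives the bound on $R$. ∎

An isotropic sky has $d_4=0$ at every $x$, by the threefold symmetry of the constellation.

**String spectrum.** For model $\mathcal M_2$ we use the standard spectrum and the density of loops formed in the radiation era [3,4]:

$$\Omega_s=\frac{8\pi(G\mu)^2}{3H_0^2}\sum_jP_j\frac{2j}f\int a^5\,n\!\left(\frac{2ja}f,t\right)dt,\qquad n(l,t)=\frac{0.18\,(2H_0\sqrt{\Omega_r})^{3/2}}{a^3(l+\Gamma G\mu t)^{5/2}}.$$

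We take $P_j=\Gamma j^{-4/3}/\zeta(4/3)$, $\Gamma=50$, $\Omega_r=9.2\times10^{-5}$ and $\Omega_m=0.31$.

At the tensions considered, these loops radiate into the LISA band mainly during the matter era. We adopt the matter-era approximation, in which $v=H_0t/a$ obeys $H_0a^{-1/2}dt=\frac92\sqrt{\Omega_m}\,v\,dv$. We discard emission after $v=1$, which is redshift 0.43. With $y=2H_0/(f\Gamma G\mu)$, this gives the template

$$\Omega_s=\mathcal A\,Z(y),\qquad\mathcal A=3.717\times10^{-3}\sqrt{G\mu/\Gamma},\qquad Z(y)=\sum_jj^{-4/3}\psi(jy),\tag{7}$$

where

$$\psi(y)=\tfrac34\,y\int_0^1\frac{v\,dv}{(y+v)^{5/2}}=\sqrt y-\frac{y(y+3/2)}{(1+y)^{3/2}}.$$

The Mellin transform of $Z$ is $\frac34\zeta(p+\frac43)\,{\rm B}(p+1,\frac32-p)/(p+\frac12)$, with ${\rm B}$ the beta function. Its poles at $p=-\frac13,-\frac12,-1,-2$ give

$$Z(y)=4.3119\,y^{1/3}-5.4351\,y^{1/2}+1.4600\,y-0.194\,y^2+O(y^3).\tag{8}$$

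The next term is about $0.02y^3$, and we need only $y<0.1$. The template sets the expected signal and plays no part in the false-alarm bounds.

## III. Results

Call a filter *admissible* if $w\cdot\mathbf 1=1$ and $w\cdot d\le0$ for every $\epsilon$-flat foreground. Such a filter passes an isotropic signal unchanged, and the Galaxy cannot raise its expected output. Let $K(\epsilon)$ be the smallest norm of an admissible filter. The ordinary total-power filter $\mathbf 1$ has norm one, so $K$ measures the increase in noise.

**Theorem 1 (sharp threshold and cost).** *Use the long-wavelength response, and let*

$$\epsilon_*=\frac{45-\sqrt{30}}{140}=0.28230\ldots$$

*(a) Some $\epsilon$-flat foreground has the covariance of a nonzero isotropic background throughout the year if and only if $\epsilon\ge\epsilon_*$.*

*(b) For $0\le\epsilon<\epsilon_*$, put $\kappa=(2+15\epsilon_*)/[15(\epsilon_*-\epsilon)]$. The following filter is admissible:*

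$$w_0=1+2\kappa(\cos\phi+\cos2\phi),\qquad w_4=\frac{37-32\sqrt{30}\,(\kappa-1)}{315}-\kappa\left(\frac{10}{63}e^{-i\phi}+\frac2{21}e^{-2i\phi}\right).\tag{9}$$

*(c) Its norm $K_+$ satisfies $K_-\le K\le K_+$, where*

$$K_+^2=1+\left(4+\tfrac{136}{3969}\right)\kappa^2+\left[\frac{37-32\sqrt{30}(\kappa-1)}{315}\right]^2,\qquad K_-^2=1+(1.683\kappa+0.279)^2.\tag{10}$$

*Proof.* Let $z_*^2=(15+2\sqrt{30})/35$, so that $z_*$ is the largest zero of $P_4$. Then

$$P_4(z)=\tfrac{35}8(z^2-z_*^2)^2+\tfrac{\sqrt{30}}2(z^2-z_*^2).$$

For $U'=U+\frac{\sqrt{30}}{56}Q$, the terms linear in $z^2-z_*^2$ cancel. Lemma 1 gives

$$B_{U'}=u_*+\tfrac{5\sqrt{30}}{64}(z^2-z_*^2)^2,\qquad u_*=1-\tfrac5{28}P_2(z_*)=\tfrac17(2+15\epsilon_*).$$

The filter (9) equals $\kappa(U+V)-(\kappa-1)U'$. It has $w\cdot\mathbf 1=1$. Since $(\kappa-1)u_*=\kappa(2+15\epsilon)/7$, its beam is

$$B_w=\frac{15\kappa}7(s^2-\epsilon)-(\kappa-1)\frac{5\sqrt{30}}{64}(z^2-z_*^2)^2.\tag{11}$$

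The first term has a nonpositive integral by Eq. (4), and the second is nonpositive everywhere. This proves (b) and the "only if" part of (a). Orthogonality of the harmonics gives $K_+$.

For the converse, let $\mathcal G_*$ be the uniform unit measure on the two circles $z=\pm z_*$. Axial symmetry removes all time dependence. Because $P_4(z_*)=0$, its data are exactly $u_*\mathbf 1$. Its mean of $s^2$ is $\frac14z_*^2+\frac38(1-z_*^2)=\epsilon_*$. This completes (a).

For the lower bound, let $d$ come from a nonzero flat foreground. Put $\bar d=\mathbf 1\cdot d$ and $v^2=\|d\|^2-\bar d^2$. For any admissible $w$ and $t\ge0$,

$$1\le w\cdot(\mathbf 1-td)\le\|w\|\,\|\mathbf 1-td\|.\tag{12}$$

Minimizing over $t$ gives $K^2\ge1+\bar d^2/v^2$.

Now take the uniform unit ring $s=0$. Its data are

$$d_0=\tfrac5{16}\left(1+3S+\tfrac38S^2\right),\qquad|d_4|=\tfrac{15}{128}S^2,\qquad S=1-\tfrac1{16}(1+3\cos\phi)^2.$$

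The annual means of $S,S^2,S^3,S^4$ are $0.656250$, $0.540527$, $0.469254$ and $0.417939$. Hence $\bar d=0.99108$ and $v=0.35943$.

Give this ring weight $p=1-\epsilon/\epsilon_*$, and give $\mathcal G_*$ weight $1-p$. The mixture is $\epsilon$-flat. It has

$$\frac{\bar d}v=\frac{u_*/p+0.10042}{0.35943},\qquad\frac{u_*}p=\frac{15}7\epsilon_*\kappa,$$

which yields $K_-$. ∎

Comparing the quadratics in Eq. (10) shows that $K_+<1.12K_-$ for $\epsilon\le0.1$, and $K_+<1.24K_-$ for all $\epsilon<\epsilon_*$. Both bounds diverge as $(\epsilon_*-\epsilon)^{-1}$.

| $\epsilon$ | 0 | 0.05 | 0.1 | 0.2 |
|---|---|---|---|---|
| Lower bound $K_-$ | 2.93 | 3.43 | 4.23 | 8.83 |
| Filter (9), $K_+$ | 3.13 | 3.75 | 4.73 | 10.42 |

*Table I. Noise cost of rejecting every $\epsilon$-flat foreground.*

Removing an isotropic foreground requires frequency weights of both signs. The Galaxy needs rejecting only where the weight is positive.

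**Theorem 2 (finite-sample validity).** *Choose real weights $q_k$ for the frequency bins. Let $w_k$ be admissible where $q_k>0$, and let $w_k=\mathbf 1$ elsewhere. Set $D=\sum_kq_k\,w_k\cdot\hat d_k$, where $\hat d_k$ is formed from the periodograms. For every $\epsilon$-flat foreground,*

$$\mathbb ED\le\sum_kq_k\,(\Omega_n+\Omega_{\rm astro}+\Omega_s)(f_k).\tag{13}$$

*Suppose also that the eigenvalues of the total covariance in bin $k$ never exceed a ceiling $\Pi_k$. Then, for $u>0$,*

$$\Pr(D-\mathbb ED\ge u\sigma)\le\exp\left[-\frac{u^2}{2(1+u\beta/\sigma)}\right],\tag{14}$$

*where*

$$\sigma^2=\frac1{2M}\sum_kq_k^2\Pi_k^2\|w_k\|^2,\qquad\beta=\frac1{2M}\max_{k,\phi}|q_k|\Pi_k\left(|w_{k,0}|+|w_{k,4}|\right).$$

*Proof.* Where $q_k>0$, the galactic term is nonpositive by admissibility. Elsewhere it is nonpositive because power is nonnegative. This gives Eq. (13).

Each cell contributes $q_k/M$ times a Hermitian form. Its matrix $W$ has ${\rm tr}\,W^2=(w_0^2+|w_4|^2)/2$ and operator norm $(|w_0|+|w_4|)/2$. Diagonalizing $C^{1/2}WC^{1/2}$ writes $D=\sum_i\lambda_iE_i$, with independent unit exponentials $E_i$, $\sum\lambda_i^2\le\sigma^2$ and $|\lambda_i|\le\beta$. For $0<t<1/\beta$,

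$$\ln\mathbb Ee^{t(D-\mathbb ED)}=\sum_i\left[-\ln(1-t\lambda_i)-t\lambda_i\right]\le\frac{t^2\sigma^2}{2(1-t\beta)}.$$

Markov's inequality at $t=u/(\sigma+u\beta)$ gives Eq. (14). ∎

The ceiling only fixes the error bar, and it concerns the total power, which LISA measures directly. Thus any linear test designed for isotropic foregrounds can be made valid against every flat Galaxy, with $\sigma$ multiplied by at most $K$. In general, no likelihood method or other nonlinear test can avoid this factor.

**Theorem 3 (optimality among all tests).** *Use the long-wavelength response on a fixed band, with known noise, $\Omega_{\rm astro}=0$ and $\epsilon<\epsilon_*$. Let $T_{\rm obs}\to\infty$, scaling a bounded signal spectrum so that*

$$\rho^2=2T_{\rm obs}\int(\Omega_s/\Omega_n)^2df$$

*stays fixed. Let the ceiling approach $\Omega_n$ more slowly than $T_{\rm obs}^{-1/2}$. Consider tests whose limiting false-alarm probability is at most $\Phi(-u)$ for all $\epsilon$-flat foregrounds under the ceiling, where $\Phi$ is the normal distribution function. Their largest limiting detection probability for the signal alone is $\Phi(\rho/K-u)$.*

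*Proof.* The data of flat foregrounds form a finite-dimensional convex cone. It is closed, because the flat unit measures form a compact set and $b_0\ge5/16$.

Let $d_\circ$ be the point of the cone nearest to $\mathbf 1$. Then $\mathbf 1-d_\circ$ is orthogonal to $d_\circ$ and has a nonpositive product with every point of the cone. Hence $w_\circ=(\mathbf 1-d_\circ)/\|\mathbf 1-d_\circ\|^2$ is admissible. With Eq. (12), this shows that $K=\|w_\circ\|=1/\|\mathbf 1-d_\circ\|$.

Compare the signal with the foreground whose data are $\Omega_s(f)\,d_\circ$. This foreground eventually lies under the ceiling. The log-likelihood ratio is a sum of independent terms of order $T_{\rm obs}^{-1/2}$. By Lyapunov's theorem it is asymptotically normal, with variance

$$\sum_{\rm cells}\frac{{\rm tr}(\Delta C)^2}{\Omega_n^2}\to\rho^2\|\mathbf 1-d_\circ\|^2=\frac{\rho^2}{K^2}$$

and means $\pm\rho^2/(2K^2)$. The Neyman–Pearson lemma gives the upper bound.

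To attain it, use $w_\circ$ in Theorem 2 with $q\propto\Omega_s/\Omega_n^2$. The statistic is asymptotically normal, uniformly under the ceiling. Its mean is nonpositive under every null, and $\mathbb ED/\sigma\to\rho/K$ under the signal. ∎

**Application to cosmic strings.** We now use the exact equal-arm response, the true galactic pole and $T_{\rm obs}=4$ yr. Write $\nu=f/{\rm mHz}$, and express every spectrum in the reduced form

$$F(\nu)=10^{12}\,(3/\nu)^{2/3}\,\Omega(\nu).$$

Band 1 is 3–4.2 mHz and band 2 is 8–12 mHz. Brackets $[\cdot]_1$ and $[\cdot]_2$ denote averages over their bins, which we evaluate as integrals. Let $w$ be the filter (9) with $\kappa=5/2$, for which $\|w\|<5.17$. In reduced units, the statistic is

$$D=[w\cdot\hat d\,]_1-[\mathbf 1\cdot\hat d\,]_2-\hat N.\tag{15}$$

Here $\hat N$ is an unbiased $T$-channel estimate of $[F_n]_1-[F_n]_2$, constructed in the proof below.

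**Theorem 4 (string detection).** *Suppose that:*

1. *The foreground has mean $\sin^2b\le0.1$ at each frequency of band 1.*
2. *The function $f^{-2/3}\Omega_{\rm astro}$ is nondecreasing on 3–12 mHz.*
3. *The unknown noise amplitudes do not exceed their nominal values, and the reduced total covariance in both bands is at most the nominal $F_n+12$.*

*Put $\sigma=0.412$. Without strings,*

$$\Pr(D\ge5\sigma)<6\times10^{-6}.$$

*Suppose instead that the signal (7) is present with $G\mu=5\times10^{-16}$. Take the foregrounds of Ref. [2], namely $F_{\rm astro}=4.4$ and the four-year galactic spectrum of Ref. [14], with any map obeying assumption 1. Then the ceiling holds and $\mathbb ED>5\sigma$.*

*Proof.*

*Galactic rejection.* The choice $\kappa=5/2$ corresponds to $\epsilon=0.11605$ in Eq. (11). In band 1, $x\le0.2201$, so $\delta\le0.0137$. By Lemma 2 and the Cauchy–Schwarz inequality, the exact beam is $B_w$ plus an error of at most $\|w\|\delta<0.071$, divided by a constant in $[1-\delta,1+\delta]$.

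Assumption 1 bounds the mean of $s^2$ by $(\sqrt{0.1}+0.0034)^2<0.1022$. Since

$$\tfrac{75}{14}(0.1022-0.11605)+0.071<0,$$

the Galaxy cannot raise $\mathbb ED$. Assumption 2 gives $[F_{\rm astro}]_1\le[F_{\rm astro}]_2$. Therefore $\mathbb ED\le0$ without strings.

*Noise in the two bands.* Equation (2) gives

$$F_n\le0.679\,(\nu^{7/3}+105\,\nu^{-5/3})/R.$$

By Lemma 2, $1/R\le1.031$ in band 1 and $1/R\le1.30$ in band 2. The rms of the bracket is 32.92 in band 1 and 229.7 in band 2. The rms of $F_n$ is therefore at most 23.1 and 203, respectively.

The factors $\sqrt{2T_{\rm obs}\Delta f}$ exceed 550 and 1004. The two bands thus contribute

$$\sigma_1\le\frac{5.17\,(23.1+12)}{550}<0.330,\qquad\sigma_2\le\frac{203+12}{1004}<0.215.$$

*Noise calibration.* Up to a known factor, the $T$ spectrum is $S_s+2(1-\cos x)S_a$. Let $n_p$ and $n_a$ be the two noise amplitudes in nominal units.

Divide the $T$ periodogram by the nominal second term and average over 0.02–0.2 mHz. This estimates $n_a+e_1n_p$. Divide it instead by the nominal first term and average over 20–55 mHz. This estimates $n_p+e_2n_a$. The known constants $e_1$ and $e_2$ are averages of ratios that stay below $0.12$ and $2\times10^{-4}$.

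We have $[F_n]_1-[F_n]_2=c_pn_p+c_an_a$, with known $|c_p|<195$ and $|c_a|<9$. Solving the two linear equations defines $\hat N$. The two averages have relative errors below $6.7\times10^{-3}$ and $4.8\times10^{-4}$, so $\hat N$ contributes $\sigma_3<0.12$.

*False alarms.* The three contributions use disjoint cells, and $(\sigma_1^2+\sigma_2^2+\sigma_3^2)^{1/2}<0.412$. The proof of Theorem 2 applies to the $T$ cells as well. The largest single-cell coefficient occurs in band 1, where

$$\beta<\frac{6.2\times42}{1.5\times10^5}<0.002.$$

Equation (14) with $u=5$ gives the stated probability.

*Loss due to the Galaxy.* We read the fit of Ref. [14] as the annual mean of $d_0$. In band 1 its reduced value is at most $0.63\,e^{-3.36(\nu-3)}$. Since $\langle b_0\rangle\ge1-\frac5{28}-\frac{37}{1792}>0.8$, we obtain $F_{\rm gal}<0.8$ and $[F_{\rm gal}]_1<0.2$. In band 2, $F_{\rm gal}<10^{-3}$.

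Equation (11) gives $B_w\ge-0.975$, so the exact beam exceeds $-1.07$. The Galaxy therefore lowers $\mathbb ED$ by less than $0.22$. The constant $F_{\rm astro}$ cancels between the bands.

*Signal.* At $G\mu=5\times10^{-16}$, we have $10^{12}\mathcal A=11.75$ and $y=0.176/\nu$. Equation (8) gives $0.443<Z<0.447$ in band 1 and $Z<0.435$ in band 2. The band averages of $(3/\nu)^{2/3}$ are $0.8902$ and $0.4515$. Hence

$$\mathbb ED>11.75\,(0.890\times0.443-0.452\times0.435)-0.22>2.10>5\sigma.$$

*Ceiling.* A unit source has largest covariance eigenvalue $b_0+|b_4|=\frac58(1+c^2)^2\le\frac52$. In band 1, the proof of Lemma 2 gives $\|\Delta\|<0.101$, so the exact eigenvalue is below $2.9$. The backgrounds then add at most $4.4+2.9\times0.8+5.26<12$. They add less in band 2. ∎

Table II repeats the calculation at two other tensions. In its last row the ceiling is raised to $F_n+15$.

| $G\mu$ | $10^{12}\mathcal A$ | $Z$ in band 1 | $Z$ in band 2 | $\mathbb ED$ | $\sigma$ | $\mathbb ED/\sigma$ |
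|---|---|---|---|---|---|---|
| $3\times10^{-16}$ | 9.10 | $>0.427$ | $<0.446$ | $>1.40$ | 0.412 | $>3.3$ |
| $5\times10^{-16}$ | 11.75 | $>0.443$ | $<0.435$ | $>2.10$ | 0.412 | $>5.0$ |
| $1\times10^{-15}$ | 16.62 | $>0.432$ | $<0.406$ | $>3.11$ | 0.436 | $>7.1$ |

*Table II. Expected four-year significance with no galactic template. All entries follow from the formulas above; no simulated data are used.*

## IV. Conclusion

LISA can detect an isotropic background without a template for the spectrum or the map of the galactic foreground. One bound on the thickness of the Galaxy on the sky is enough. At long wavelengths the critical value of that bound is exactly $(45-\sqrt{30})/140$, and a filter with three annual harmonics is nearly optimal below it.

For model $\mathcal M_2$, the resulting test has an expected significance of $5\sigma$ at $G\mu=5\times10^{-16}$. Reference [2] needed about $10^{-15}$ with a four-parameter galactic spectrum. The comparison is only indicative. That work used the deviance information criterion, its own response conventions and numerical string spectra. It also allowed astrophysical slopes below $2/3$, which Theorem 4 excludes.

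The advance over Refs. [2,4,5] lies in the hypotheses and in the proof of optimality. We do not lower the reach of about $10^{-16}$ obtained when the galactic spectral shape is assumed known [4,5]. Theorem 3 shows that dropping that assumption has an unavoidable cost.

Two limitations remain. First, Table II omits extragalactic white dwarfs and extreme-mass-ratio inspirals, whose spectra can turn over in our bands. Theorems 1 and 2 still apply in their presence, but the frequency weights must be chosen to reject them, and the detectable tension will be higher [5]. Second, we have kept the equal-arm, stationary, two-parameter noise model of Ref. [2]. Instrument noise that varies at the first two annual harmonics would have to be bounded separately.
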